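\documentclass[12pt]{article}
\usepackage{hyperref,amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cOb}{\overline{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\sK}{\mathsf{K}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large Dressing bulk fields in AdS${}_{d+1}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{15mm}
\noindent
We reconstruct a bulk scalar field in AdS${}_{d+1}$ to order $1/N$ in the presence of a conserved spin-$n$ current, for every $d\geq 3$ and $n\geq 1$. The non-primary double-trace scalars appropriate to holographic gauge form a single tower. We give this tower in closed form and resolve it into conformal families. In contrast to AdS${}_3$, every double-trace twist is needed. For coefficients that grow at most exponentially, the existence of Wightman 3-point functions fixes the bulk operator up to polynomial field redefinitions, and exactly one solution has the mildest dressing singularity. We show that its 3-point function with the current is given exactly by a geodesic Wilson line, for any dimension of the scalar, and we evaluate it.
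\end{titlepage}

\hrule
\tableofcontents
\bigskip
\hrule
\addtolength{\parskip}{8pt}

\section{Introduction}

Bulk fields are built from the CFT order by order in $1/N$. Smearing a single-trace primary $\cO$ gives a free field $\phi^{(0)}$ \cite{HKLL}. Inside a 3-point function $\phi^{(0)}$ develops singularities that have no $i\epsilon$ prescription, and these must be removed by a double-trace correction, $\phi=\phi^{(0)}+\frac1N\phi^{(1)}$ \cite{KL18}. For scalar interactions the correction is a sum of smeared primary scalars, fixed up to field redefinitions \cite{KL15}. If the third operator is a conserved current no such primaries exist, which reflects the fact that the bulk field has to be dressed.

For gauge fields and gravity one can write $\phi^{(1)}$ as a Green's function integral by solving the bulk equations in holographic gauge \cite{Heemskerk,KL12}. On the CFT side, Kabat and Lifschytz \cite{KL12,KL13} identified the transformation law of the non-primary scalars that take the place of primaries. They used such operators to restore locality in correlators with the boundary field strength or Weyl tensor. Correlators with the current itself, which are the ones that detect the dressing, have been worked out in AdS${}_3$. There symmetry determines the dressed field for spins $n=1,2$ \cite{Anand,CKS}, and \cite{KL20} treated every $n$ at order $1/N$. That paper used descendants of minimal-twist primaries and obtained the correlator from a polynomial ansatz. It also observed that minimal twist is not enough for $d>2$, and left open the classification of the operators that are needed.

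Here we solve the problem for all $d$ and $n$. The results are as follows.
\begin{enumerate}
\item There is exactly one parity-even scalar with the required transformation law at each level. It is given in (\ref{tower}), and its complete decomposition into conformal families in (\ref{families}).
\item Provided the coefficients of these operators grow at most exponentially, the bulk field is well-defined if and only if they take the form (\ref{coeffs}). No ansatz for the correlator is needed. One of these fields has a milder dressing singularity than all the others.
\item The 3-point function of this field with the current is exactly a geodesic Wilson line (\ref{geodesic}). Its explicit form is (\ref{main}).
\end{enumerate}
At $d=2$ the same arguments give the coefficients for every $n$, justify the polynomial ansatz of \cite{KL20}, and give a direct proof of an integral identity that was checked there for $n\leq4$.

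Several ingredients are borrowed. Scalar double-trace primaries and the expansion of a product of free fields in terms of them are standard \cite{FK}, and the underlying Bessel series is due to Bailey \cite{Bailey}. The shift $d\to d+2n$ is familiar from conformal Ward identities in momentum space, see e.g.\ \cite{Gillioz}. The OPE block of a conserved current is known to be an integral over a complete geodesic \cite{CCKN}. Exactness of the geodesic approximation was seen in AdS${}_3$ in \cite{Anand,CKS,KL20}, and a related worldline argument for the graviton is in \cite{Maxfield}. Our notion of a well-defined field is a quantitative version of that in \cite{KL18}, and is close to the analyticity and boundedness conditions used for undressed fields in \cite{LP}.

\section{The $i\epsilon$ issue in higher dimensions\label{sec:ieps}}

The metric is $ds^2=(dZ^2+dx^2)/Z^2$, with mostly plus signature. Let $\cO$ be a scalar primary of dimension $\Delta>\frac d2-1$. Let $j(x;\xi)=j_{\mu_1\cdots\mu_n}\xi^{\mu_1}\cdots\xi^{\mu_n}$ be a conserved symmetric traceless primary, of dimension $d-2+n$. Except in section \ref{sec:ads3} we take $d\geq3$. We abbreviate
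\be
\nu=\Delta-\tfrac d2,\quad h=n+\tfrac d2-1,\quad \cL=\nabla^2-\Delta(\Delta-d),\quad \cJ_\mu(s)={}_0F_1(;\mu+1;-\tfrac s4).
\ee
Note that $\nu>-1$ and $\nu+h=\Delta+n-1$. With $e$ a null polarization, the CFT correlators are
\be
\langle\cO(x_1)\cOb(x_2)\rangle=\frac1{(x_{12}^2)^\Delta},\quad
\langle j(x;\xi)j(0;e)\rangle=\frac{\big(\xi\cdot e-2\,\xi\cdot x\;e\cdot x/x^2\big)^n}{(x^2)^{d-2+n}},
\ee
\be
\langle\cO(x_1)\cOb(x_2)j(x_3;e)\rangle=\frac\gamma N\,\frac{T(x_1,x_2,x_3)}{(x_{12}^2)^\Delta},
\ee
where $\gamma\neq0$ and
\be
T=\left(\frac{x_{12}^2}{x_{13}^2x_{23}^2}\right)^{\frac d2-1}\left(\frac{e\cdot x_{13}}{x_{13}^2}-\frac{e\cdot x_{23}}{x_{23}^2}\right)^n .
\ee
Written as a derivative expansion, the smeared free field is $\phi^{(0)}=Z^\Delta\cJ_\nu(Z^2\Box)\cO$. We place it at $X=(Z,x_1)$ and define $\sigma_2=Z^2+x_{12}^2$, $\sigma_3=Z^2+x_{13}^2$ and
\be
K=\langle\phi^{(0)}\cOb\rangle=\Big(\frac Z{\sigma_2}\Big)^\Delta,\qquad
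\chi=\frac{Z^2x_{23}^2}{\sigma_2\sigma_3},\qquad
V=\frac{e\cdot x_{13}}{\sigma_3}-\frac{e\cdot x_{23}}{x_{23}^2}.
\ee

The geodesic from $x_2$ through $X$ returns to the boundary at $x_*=x_1+Z^2x_{12}/x_{12}^2$. In terms of this point
\be\label{zeroth}
\langle\phi^{(0)}\cOb j\rangle=\frac\gamma N K\,T(x_*,x_2,x_3)
=\frac\gamma NK\left(\frac{\sigma_2}{\sigma_3x_{23}^2}\right)^{\frac d2-1}\frac{V^n}{(1-\chi)^h}.
\ee
To see this, invert about $x_2$ by setting $z=Z/\sigma_2$, $x'=x_{12}/\sigma_2$. Then $K=z^\Delta$, the image of $x_*$ is $x'$, and $T$ is proportional to $(e'\cdot(x'-x_3'))^n/|x'-x_3'|^{2h}$ with $e'$ null. This is harmonic in $x'$, so $\cL$ annihilates (\ref{zeroth}). Moreover (\ref{zeroth}) is $Z^\Delta$ times a series in $Z^2$ that begins with the CFT correlator. For $\nu>-1$ there is only one such solution.

The trouble is the singularity at $\chi=1$, where $(x_*-x_3)^2=0$. The current sees the charge of $\phi^{(0)}$ at $x_*$, a point that depends on where the other operator was inserted.

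To state precisely what is wanted, pick an ordering of $\phi$, $\cOb$, $j$. Give the separations of neighboring operators timelike imaginary parts, oriented according to the Wightman prescription. This domain is the tube. In momentum space the smearings we use multiply by entire functions of at most exponential growth, so their correlators exist when the imaginary parts are large compared to $Z$. We call $\phi$ {\em well-defined} if, for every $Z>0$ and every ordering, $\langle\phi\,\cOb j\rangle$ extends holomorphically to the whole tube and is bounded by powers of the separations and of the inverse distance to its edge. By the standard theorem on Laplace transforms \cite{RS}, this holds if and only if the momentum-space Wightman function is tempered.

The field $\phi^{(0)}$ fails this test. In Euclidean signature (\ref{zeroth}) diverges when $X$ lies on the geodesic joining $x_2$ to $x_3$, and such configurations occur inside the tube with $\phi^{(0)}$ in the middle.

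\section{CFT computation of the corrected bulk operator}

\subsection{The tower of scalars}

Let $p$ and $k$ denote $\partial$ acting on $j$ and on $\cO$, and set
\be
P=p+k,\qquad s_1=p^2,\qquad s_2=k^2,\qquad s_3=P^2 .
\ee
Since $j$ is conserved and traceless, every parity-even scalar bilinear in $j$ and $\cO$ has the form
\be
\cA[F]=F(s_1,s_2,s_3)\,j_{\mu_1\cdots\mu_n}\partial^{\mu_1}\cdots\partial^{\mu_n}\cO
\ee
for a polynomial $F$. If $F$ is homogeneous of degree $l$ we call $l$ the level. The dimension is then $\Delta_l=\Delta+2h+2l$, and we set $\nu_l=\Delta_l-\frac d2$.

Following \cite{KL13,KL20} we impose the condition that corresponds to holographic gauge: under a special conformal transformation with parameter $b$, the variation of $\cA$ may differ from that of a primary only by terms in which $b$ is contracted with an index of $j$. In appendix \ref{app:tower} we show that this is exactly the condition for $F$ to define a scalar double-trace primary in $d+2n$ dimensions. It has one solution at each level, $F_l\equiv F_l^{(h)}$, where
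\be\label{tower}
F_l^{(\beta)}=\sum_{i_1+i_2+i_3=l}\frac{s_1^{i_1}s_2^{i_2}s_3^{i_3}}{i_1!\,i_2!\,i_3!\,(\beta)_{i_1}(\nu+1)_{i_2}(1-\nu-h-\beta-2l)_{i_3}} .
\ee
Here $(a)_i$ is the Pochhammer symbol. For example $\cA[F_1]$ at $n=1$ is proportional to
\be
\frac{\Delta+1}d\,\Box j_\rho\,\partial^\rho\cO+\frac d{2\Delta+2-d}\,j_\rho\partial^\rho\Box\cO-\partial_\mu j_\rho\,\partial^\mu\partial^\rho\cO ,
\ee
in agreement with \cite{KL12}.\footnote{In \cite{KL20} the first coefficient is printed as $1/d$.}

\subsection{Conformal families}

The parity-even symmetric traceless primaries bilinear in $j$ and $\cO$ are labeled by integers $r,m\geq0$. The primary $J_{rm}$ has twist $\Delta+d-2+2r$ and spin $n+m$. With $\beta_0=\frac d2-1$, we normalize it through its full divergence,
\be\label{Jnorm}
\partial^{n+m}\cdot J_{rm}=\cA\big[(s_1-s_2)^mF_r^{(\beta_0)}\big]+\Box(\cdots).
\ee
In appendix \ref{app:families} we establish these statements and show that
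\be\label{families}
\cA[F_l]=\sum_{a+r+m=l}C_{arm}\,\Box^a\,\partial^{n+m}\cdot J_{rm},
\ee
\begin{multline}\label{Carm}
C_{arm}=\frac{(-1)^m(\frac d2-1)_r\,(n)_{a+m}\,(\Delta+n+l-1)_r}{m!\,(h)_l\,(\Delta+r-1)_r\,(\Delta+2r)_m}\\
\times\frac{(1-\frac d2)_a\,(h+r+m+1)_a\,(\Delta+n+r+m)_a}{a!\,(\nu_l-a)_a\,(h+m+1)_a\,(\Delta+h+2r+m)_a\,(\Delta+2h+2r+2m)_a}.
\end{multline}
The factors $(\frac d2-1)_r$ and $(1-\frac d2)_a$ explain what is special about AdS${}_3$. At $d=2$ only $a=r=0$ survives, and each scalar descends from one minimal-twist primary. For $d\geq3$ no $C_{0rm}$ vanishes, so every family occurs in the tower. In even $d$ part of the simplicity persists, since at most $\frac d2-1$ powers of $\Box$ appear.

\subsection{Coefficients and the corrected correlator}

We smear each member of the tower as though it were primary and write
\be\label{ansatz}
\phi_l=(-\tfrac14)^lZ^{\Delta_l}\cJ_{\nu_l}(Z^2\Box)\cA[F_l],\qquad \phi^{(1)}=\sum_{l=0}^\infty a_l\phi_l .
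\ee
We assume $|a_l|\leq C^{l+1}$ for some $C$, which makes the sum converge near the boundary. The $\phi_l$ obey
\be
\cL\phi_l=\mu_l\phi_l,\qquad \mu_l=4(l+h)(l+\Delta+n-1).
\ee
Their unweighted sum is computed in appendix \ref{app:tower}:
\be\label{sumrule}
\sum_{l=0}^\infty\phi_l=\cS\equiv Z^{2n}A_{\mu_1\cdots\mu_n}\partial^{\mu_1}\cdots\partial^{\mu_n}\phi^{(0)},\qquad
A=Z^{d-2}\cJ_{h-1}(Z^2\Box)\,j .
\ee
Here $A$ is the free spin-$n$ field in holographic gauge \cite{SX}, and indices are contracted with the flat metric.

Our main result is that {\em $\phi$ is well-defined if and only if}
\be\label{coeffs}
a_l=\frac q{\mu_l}+Q(\mu_l),\qquad q=\frac{2(-1)^{n+1}\gamma}{\kappa\,(\Delta)_{n-1}},\qquad\kappa=2^{n-1}B(h,h),
\ee
{\em for some polynomial $Q$.} Here $B$ is the beta function. We call $Q=0$ the minimal solution. Its correlator is computed in section \ref{sec:bulk}, and both directions of the claim are then proved in appendix \ref{app:welldefined}.

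At order $Z^{\Delta_l}$ the lower members of the tower contribute only total Laplacians. So by (\ref{families}) the family $J_{rm}$ is present in $\phi^{(1)}$ whenever $a_{r+m}\neq0$. The minimal solution therefore contains every family, and no solution omits more than finitely many.

The correlator of the minimal solution is
\be\label{main}
\langle\phi(Z,x_1)\cOb(x_2)j(x_3;e)\rangle=\frac\gamma NK\left[\left(\frac{\sigma_2}{\sigma_3x_{23}^2}\right)^{\frac d2-1}V^n\,g_h(\chi)-\frac\Lambda\kappa\right].
\ee
The first term is (\ref{zeroth}) with $(1-\chi)^{-h}$ replaced by a function regular at $\chi=1$,
\be\label{gh}
g_h(\chi)=\frac1{B(h,h)}\int_0^1dt\,t^{h-1}(1-t+t\chi)^{h-1}.
\ee
For even $d$ this is the polynomial $\sum_{i=0}^{h-1}\binom{h+i-1}i\chi^i$, as one sees by expanding in $\chi$ and doing the beta integrals.

The second term is a generalized Wilson line running radially to the boundary. To write it, introduce a vector $\pi$ and a scalar $\omega$, and define
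\be\label{H}
H(Z,x)=\left(\frac Z{Z^2+x^2}\right)^{2h}\big[(Z^2+x^2)\,e\cdot\pi-2\,e\cdot x\,(x\cdot\pi+\omega)\big]^n,
\ee
\be
[f]_+=\frac{f-f|_{\omega=0}}\omega,\qquad {\cal N}f=\big[(\pi^2\partial_\omega-\pi\cdot\partial_x)f\big]_+ .
\ee
Then
\be\label{Lambda}
\Lambda=\sum_{i=0}^{n-1}\int_0^Z\frac{dz}z\,\frac{(Z^2-z^2)^i}{2^i\,i!}\,{\cal N}^i\,[H(z,x)]_+ ,
\ee
where after differentiating one sets $x=x_{13}$, $\pi=2x_{12}/\sigma_2$ and $\omega=(Z^2-x_{12}^2)/\sigma_2$. The integrals in (\ref{Lambda}) are Gauss hypergeometric functions of $-Z^2/x_{13}^2$. For instance at $n=1$
\be
-\frac\Lambda\kappa=\frac{e\cdot x_{13}}{|x_{13}|^d}\left(\frac{Z^2}{\sigma_3}\right)^{d/2}g_{d/2}\!\left(\frac{x_{13}^2}{\sigma_3}\right),
\ee
and a charged scalar in AdS${}_5$ has
\be
\langle\phi\,\cOb j\rangle=\frac\gamma NK\left[\frac{\sigma_2\,(1+2\chi)\,V}{\sigma_3\,x_{23}^2}+\frac{Z^4(Z^2+3x_{13}^2)\,e\cdot x_{13}}{\sigma_3^3\,(x_{13}^2)^2}\right].
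\ee

\subsection{Non-minimal choices and the dressing singularity\label{sec:nonmin}}

By (\ref{sumrule}) the polynomial $Q$ is the field redefinition $\phi\to\phi+\frac1NQ(\cL)\cS$. It can be detected where the dressing meets the boundary. In appendix \ref{app:sing} we show that as $x_{13}\to0$ in Euclidean signature the minimal solution behaves as
\be\label{sing}
\langle\phi\,\cOb j\rangle\simeq\frac\gamma N\,\frac K{(n-1)!}\left(\frac{Z^2}{\sigma_2}\,x_{12}\cdot\partial_x\right)^{n-1}\frac{(e\cdot x)^n}{|x|^{2h}}\,\bigg|_{x=x_{13}} .
\ee
This grows like $|x_{13}|^{-(2h-1)}$. For $n=1$ it is the flux of a point charge at $x_1$, equal to the charge of $\cO$. Any non-zero $Q$ instead gives growth $|x_{13}|^{-(2h+\deg Q)}$. Thus the minimal solution is the unique well-defined field in (\ref{ansatz}) with the mildest dressing singularity.

\section{Bulk computation of the 3-point function\label{sec:bulk}}

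The minimal solution satisfies $\cL\phi^{(1)}=q\cS$, and we now solve this equation inside the correlator. We work at Euclidean points with $Z\ll|x_{12}|\ll|x_{13}|$, where all the series converge. The result extends by analytic continuation.

\subsection{The geodesic formula is exact}

The geodesic from $x_2$ through $X$ is
\be\label{curve}
x(\lambda)=x_2+\lambda x_{12},\qquad Z_\lambda^2=\lambda(\sigma_2-\lambda x_{12}^2),\qquad\dot\lambda=2Z_\lambda^2/\sigma_2 ,
\ee
where a dot is a derivative with respect to proper length $\tau$. It reaches $X$ at $\lambda=1$ and $x_*$ at $\lambda=\sigma_2/x_{12}^2$. Define
\be\label{W}
W=\int_{x_2}^Xd\tau\,A(\dot x)=\Big(\frac2{\sigma_2}\Big)^{n-1}\int_0^1d\lambda\,Z_\lambda^{2h-2}\cJ_{h-1}(Z_\lambda^2\Box)\,j\big(x(\lambda);x_{12}\big),
\ee
with $\Box$ acting on the position of $j$. Let $W_*$ be the same integral continued to $x_*$, and let $\alpha$ be the value of $A(\dot x)$ at $X$.

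In the inverted coordinates $(z,x')$ the geodesic comes in vertically from $z=\infty$, so $\alpha=-\theta W$ with $\theta=z\partial_z$. Now
\be
z^{-n}\alpha=2^nZ^{d-2+n}\cJ_{h-1}(Z^2\Box)\,j(x_1;x_{12}).
\ee
Because $j$ is conserved and traceless, it makes no difference if $\Box$ also acts on the $x_1$ in the second argument. Hence $z^{-n}\alpha$ is a free scalar field of dimension $d-2+n$. Since $\nabla^2=\theta(\theta-d)+z^2\Box'$, this says $[(\theta-2)(\theta-2h)+z^2\Box']\alpha=0$, or
\be
(\theta-2)\big[\theta(\theta-2h)+z^2\Box'\big]W=0 .
\ee
As $z\to\infty$, $W$ and its $x'$ and $\theta$ derivatives are $O(z^{-2h})$. This excludes the solution $z^2$ of $\theta-2$, so $[\theta(\theta-2h)+z^2\Box']W=0$. Therefore
\be\label{exact}
\cL(KW)=z^\Delta\big[\theta(\theta+2\nu)+z^2\Box'\big]W=-2(\Delta+n-1)K\alpha .
\ee
On the other hand, replacing $\phi^{(0)}$ by $K$ in $\cS$ gives $(-1)^n(\Delta)_nK\alpha$. With $q$ as in (\ref{coeffs}) it follows that
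\be\label{inhom}
\cL\Big(\frac\gamma\kappa K\langle Wj\rangle\Big)=q\,\langle\cS\,\cOb j\rangle .
\ee

It remains to check the boundary condition. In appendix \ref{app:wilson} we show that
\be\label{block}
\langle W_*\,j\rangle=\kappa\,T(x_*,x_2,x_3).
\ee
So by (\ref{zeroth}) the complete geodesic gives the uncorrected correlator, $\langle\phi^{(0)}\cOb j\rangle=\frac\gamma{N\kappa}K\langle W_*j\rangle$. The difference $W-W_*$ is minus the integral from $X$ to $x_*$. Setting $\lambda=1+tZ^2/x_{12}^2$ gives $Z_\lambda^2=\lambda(1-t)Z^2$, which shows that $K\langle(W-W_*)j\rangle$ is $Z^{\Delta+2h}$ times a series in $Z^2$. Since no $\mu_l$ vanishes, the inhomogeneous equation has only one solution of this form, and $\langle\phi^{(1)}\cOb j\rangle$ is such a solution. We conclude that
\be\label{geodesic}
\langle\phi(X)\cOb(x_2)j(x_3)\rangle=\frac\gamma{N\kappa}\,K\int_{x_2}^Xd\tau\,\langle A(\dot x)\,j(x_3)\rangle
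\ee
for all $\Delta$, $d$ and $n$. The entire effect of the double-trace tower is to remove the piece of Wilson line between $X$ and $x_*$.

\subsection{Evaluating the integral}

Describe a tangent vector by $\pi=\dot x/Z^2$ and $\omega=\dot Z/Z$. At $X$ these take the values given below (\ref{Lambda}). The function $H(Z,x-x_3)$ is the covariant bulk-boundary propagator \cite{CGP} contracted with the tangent vector. In appendix \ref{app:wilson} we show that $\Lambda$ transforms it to holographic gauge,
\be\label{gauge}
\langle A(\dot x)\,j\rangle=H-\frac{d\Lambda}{d\tau}.
\ee
The second term integrates to $-\Lambda(X)$. For the first, write $S=Z_\lambda^2+(x(\lambda)-x_3)^2$, so that
\be
H=\Big(\frac{Z_\lambda}S\Big)^{d-2}\left(\frac d{d\tau}\frac{e\cdot(x(\lambda)-x_3)}S\right)^n .
\ee
Put $\lambda=\sigma_2/(\sigma_2+uZ^2)$ with $0\leq u<\infty$. Then $d\tau=-du/2(1+u)$ and
\be
\frac{Z_\lambda}S=\frac Z{\sigma_3}\frac{\sqrt{1+u}}{1+u\chi},\qquad
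\frac{e\cdot(x(\lambda)-x_3)}S=\frac{e\cdot x_{23}}{x_{23}^2}+\frac V{1+u\chi}.
\ee
This gives
\begin{align}
\int_{x_2}^Xd\tau\,H&=2^{n-1}\Big(\frac Z{\sigma_3}\Big)^{d-2}(\chi V)^n\int_0^\infty du\,\frac{(1+u)^{h-1}}{(1+u\chi)^{2h}}\nonumber\\
&=\kappa\left(\frac{\sigma_2}{\sigma_3x_{23}^2}\right)^{\frac d2-1}V^ng_h(\chi),\label{Hint}
\end{align}
where we substituted $t=1/(1+u\chi)$. Together with (\ref{geodesic}) this proves (\ref{main}).

\subsection{Recovering AdS${}_3$\label{sec:ads3}}

For a chiral current in $d=2$ we have $h=n$ and $s_1=0$. The tower becomes
\be
F_l\propto k_+^l\,P_-^l\;{}_2F_1\big(-l,\,l+\Delta+2n-1;\,\Delta;\,k_-/P_-\big),
\ee
which gives the operators $\partial_+^{l+n}J$ of \cite{KL20}. The derivation of (\ref{geodesic}) is unchanged, and (\ref{W}) yields
\be\label{d2}
\langle Wj\rangle\propto(x_{12}^-)^n\int_0^1d\lambda\,\frac{[\lambda(1-\lambda x_{12}^2/\sigma_2)]^{n-1}}{(x_{23}^-+\lambda x_{12}^-)^{2n}}
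=B(n,n)\left(\frac{x_{12}^-}{x_{13}^-x_{23}^-}\right)^ng_n(Y),
\ee
with $Y=Z^2x_{23}^-/(\sigma_2x_{13}^-)$. The equality follows from (\ref{gh}) on substituting $t=\lambda x_{13}^-/(x_{23}^-+\lambda x_{12}^-)$. This is the identity for which \cite{KL20} lacked a direct proof. The uniqueness argument in appendix \ref{app:welldefined} also applies, with $s_1=0$. So among coefficients of at most exponential growth, the polynomial ansatz of \cite{KL20} misses no solutions.

\section{Conclusions}

In any dimension, a radially dressed scalar is built at order $1/N$ from one tower of non-primary operators, with coefficients $q/\mu_l$. The tower is simple when viewed as a set of primaries in $d+2n$ dimensions, even though it involves double-trace families of every twist in $d$ dimensions. The ill-defined singularity of $\phi^{(0)}$ comes from a Wilson line that overshoots the bulk point. The tower removes the overshoot and leaves a radial line, whose endpoint produces the singularity (\ref{sing}).

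We have considered only 3-point functions at order $1/N$, and only parity-even corrections obeying the holographic gauge condition. For $n>2$ the construction says nothing about whether an interacting theory with such a current exists. Other dressings, which are known in AdS${}_3$ \cite{CKS}, and correlators with several currents remain to be studied.

\appendix

\section{Constructing the tower\label{app:tower}}

Define
\be
\mathsf k^\Delta_\mu(p)=2(\Delta+p\cdot\partial_p)\frac\partial{\partial p^\mu}-p_\mu\partial_p^2,\qquad j'_\mu=\frac{\partial j}{\partial\xi^\mu}.
\ee
At the origin, a special conformal transformation acts on descendants by
\begin{align}
\delta_b[f(k)\cO]&=(b\cdot\mathsf k^\Delta f)\,\cO,\\
\delta_b[f(p)j(\xi)]&=(b\cdot\mathsf k^{d-2+n}f)\,j+2(b\cdot\xi)\,\partial_pf\cdot j'-2(\xi\cdot\partial_pf)\,b\cdot j' .\label{deltaj}
\end{align}
Apply this to $\cA[F]=F\,j(k)\cO$, using $p\cdot j'=0$, $k\cdot j'=nj$ and $\partial_k^2j(k)=0$. With $\partial_i=\partial/\partial s_i$, the coefficient of $j(k)\cO$ is
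\be
b\cdot\big[\mathsf k^{d-2+n}(p)+4nk\,\partial_3\big]F+b\cdot\big[\mathsf k^{\Delta+n}(k)-4nk\,(\partial_2+\partial_3)\big]F .
\ee
Raising the spacetime dimension to $D=d+2n=2h+2$ adds $4n(\partial_1+\partial_3)$ to $\partial_p^2$ and $4n(\partial_2+\partial_3)$ to $\partial_k^2$. So the two brackets are $\mathsf k^{2h}(p)$ and $\mathsf k^{\Delta+n}(k)$ computed in $D$ dimensions. Define, in $D$ dimensions,
\be
\sK^{(\beta)}=\mathsf k^{h+\beta}(p)+\mathsf k^{\Delta+n}(k).
\ee
This is the special conformal generator for a product of two scalars. At level $l$ we have found
\be\label{variation}
\delta_b\cA[F]=(b\cdot\sK^{(h)}F)\,j(k)\cO+2\big[(\Delta+n+2l-1-P\cdot\partial_p)F\big]\,b\cdot j'(k)\,\cO .
\ee
The chain rule and homogeneity give
\be\label{KL}
\sK^{(\beta)}_\mu F=4p_\mu(L_1-L_3)F+4k_\mu(L_2-L_3)F,\qquad L_i=s_i\partial_i^2+\beta_i\partial_i ,
\ee
where $(\beta_1,\beta_2,\beta_3)=(\beta,\ \nu+1,\ 1-\nu-h-\beta-2l)$.

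For $d\geq3$ the structures $b\cdot p\,j$, $b\cdot k\,j$ and $b\cdot j'$ are independent. To see this take $j(\xi)=(e\cdot\xi)^n$ with $e^2=e\cdot p=0$, and note that $e,p,k$ are generically linearly independent. The holographic gauge condition is therefore $\sK^{(h)}F=0$.

By (\ref{KL}), $\sK^{(\beta)}F=0$ means $L_1F=L_2F=L_3F$. On the monomials $s_i^a/(a!(\beta_i)_a)$ the operator $L_i$ simply lowers $a$ by one. These monomials exist for $a\leq l$ and $\beta>0$, because $\beta_3<-l$. The equations say that all coefficients of $F$ in this basis are equal, which gives (\ref{tower}) as the unique solution.

The sum (\ref{sumrule}) is equivalent to
\be
\sum_l(-\tfrac14)^lF_l\,\cJ_{\nu_l}(s_3)=\cJ_{h-1}(s_1)\cJ_\nu(s_2),
\ee
a case of Bailey's expansion \cite{Bailey}. For completeness we check it. The coefficient of $s_1^{i_1}s_2^{i_2}s_3^i$ on the left equals that of $s_1^{i_1}s_2^{i_2}$ on the right times
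\be
(-\tfrac14)^i\sum_{c=0}^i\frac{(-1)^c(\rho+2c)}{c!\,(i-c)!\,(\rho+c)_{i+1}},\qquad\rho=\nu_{i_1+i_2}.
\ee
This is 1 for $i=0$. For $i>0$ the summand is $(u_c-u_{c-1})/i$, where $u_c=(-1)^c/[c!\,(i-c-1)!\,(\rho+c+1)_i]$ and $u_{-1}=u_i=0$. So the sum vanishes.

\section{Decomposing into higher-spin primaries\label{app:families}}

Write $\delta_b=b\cdot{\cal K}$. On scalars of level $l$ the conformal Casimir is ${\cal C}=\Delta_l(\Delta_l-d)-P\cdot{\cal K}$. Let $\sK=\sK^{(\beta_0)}$, so that
\be\label{shift}
\sK^{(\beta_0+\delta)}=\sK+2\delta\,\partial_p .
\ee
Setting $b\to P$ in (\ref{variation}) and using $h=\beta_0+n$ gives
\be
P\cdot{\cal K}=P\cdot\sK+2n(\Delta+n+2l-1).
\ee
Hence ${\cal C}$ differs by the constant $2n(d+n-1)$ from the Casimir $\widetilde{\cal C}=\Delta_l(\Delta_l-D)-P\cdot\sK$ of an auxiliary problem: two scalars of dimensions $d-2+n$ and $\Delta+n$ in $D$ dimensions. Both problems involve products of unitary representations, which decompose into conformal families. The scalars in a family are $\Box^a\partial^\ell\cdot J$, with $J$ symmetric traceless of spin $\ell$.

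\paragraph{Identifying the families.}
Let $\equiv$ denote equality modulo $s_3$. From (\ref{KL}) with $\beta=\beta_0$ we have $P\cdot\sK\equiv2(s_1-s_2)(L_1-L_2)$. Using $(L_1-L_2)F_r^{(\beta_0)}=0$,
\be
P\cdot\sK\,\big[(s_1-s_2)^mF_r^{(\beta_0)}\big]\equiv2m(\Delta+2r+m-1)\,(s_1-s_2)^mF_r^{(\beta_0)} .
\ee
For $r+m=l$ this provides $l+1$ eigenvectors with distinct eigenvalues, and so a basis modulo $s_3$. The eigenvalue of $P\cdot{\cal K}$ is $2\ell(\Delta+2n+2l-1-\ell)$ with $\ell=n+m$.

The same expression is the eigenvalue on $\partial^\ell\cdot J$ for any spin-$\ell$ primary $J$ of dimension $\Delta_l-\ell$, as follows from its Casimir. Such a primary contains at least $\ell-n$ derivatives, so $\ell\leq n+l$, and in this range the eigenvalue determines $\ell$. Its twist exceeds $d-2$, so its divergence cannot vanish. Thus there is exactly one primary $J_{rm}$ for each $(r,m)$, there are no others, and (\ref{Jnorm}) holds.

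In the auxiliary problem the same eigenvector belongs to a primary of spin $m$ and dimension $\widetilde\Delta=\Delta+2h+2r+m$. For generic $\Delta$ different pairs $(r,m)$ have different Casimirs. The full divergences in the two problems are then the same polynomial $E_{rm}\equiv(s_1-s_2)^mF_r^{(\beta_0)}$. So we may compute $F_l=\sum C_{arm}s_3^aE_{rm}$ in the auxiliary problem. The result extends to all $\Delta>\frac d2-1$ by continuity, since each primary spans the one-dimensional kernel of a linear system that depends continuously on $\Delta$.

\paragraph{Terms with $a=0$.}
At $s_1=1-t$, $s_2=-t$, $s_3=0$, Pfaff's transformation gives
\be
F_l^{(\beta)}=\frac{{}_2F_1(-l,\,l+\nu+\beta;\,\nu+1;\,t)}{l!\,(\beta)_l}.
\ee
These are Jacobi polynomials. The classical connection formula for a change in one parameter (section 7.1 of \cite{AAR}) reads
\be\label{connection}
F_l^{(\beta_0+\delta)}\equiv\sum_{r+m=l}\frac{(-1)^m(\beta_0)_r\,(\delta)_m\,(\Delta+\delta+l-1)_r}{m!\,(\beta_0+\delta)_l\,(\Delta+r-1)_r\,(\Delta+2r)_m}\,E_{rm}.
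\ee

\paragraph{Terms with $a>0$.}
We remove powers of $s_3$ by acting with $\sK^2$. Let $F=F_l^{(\beta)}$ with $\beta=\beta_0+\delta$. By (\ref{shift}), $\sK F=-2\delta\,\partial_pF$. The commutators $[\partial_p^\mu,\sK_\mu]=-2h\,\partial_p^2$ and $[\partial_p^2,\sK]=2\partial_p\partial_p^2$ then give
\be
\sK^2F=4\delta(\delta-h)\,\partial_p^2F,\qquad\sK^{(\beta+1)}\partial_p^2F=0 .
\ee
So $\partial_p^2F$ is a multiple of $F_{l-1}^{(\beta+1)}$. The multiple can be read off at $k=0$, where the Chu--Vandermonde sum gives
\be
F_l^{(\beta)}=\frac{(\Delta+n)_l}{l!\,(\beta)_l\,(\nu+h+\beta+l)_l}\,(p^2)^l,\qquad\partial_p^2(p^2)^l=4l(l+h)(p^2)^{l-1}.
\ee
Iterating from $\delta=n$ we find
\be\label{lower1}
(\sK^2)^aF_l=16^a\,(n)_a\,(1-\tfrac d2)_a\,\frac{(h+l-a+1)_a\,(\Delta+n+l-a)_a}{(h)_a\,(\nu_l-a)_a}\,F_{l-a}^{(h+a)} .
\ee
Next, on a scalar of dimension $\Delta'$ the conformal algebra gives
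\be
[\sK^2,P^2]=8\Delta'\big(\Delta'^2-\widetilde{\cal C}+D-\tfrac12D^2\big).
\ee
Starting from $\sK^2E_{rm}=0$, induction on $a$ yields
\be\label{lower2}
\sK^2s_3^aE_{rm}=16a\,(a+m+h)(a+\widetilde\Delta-h-1)(a+\widetilde\Delta+m-1)\,s_3^{a-1}E_{rm}.
\ee
Apply $(\sK^2)^a$ to $F_l=\sum C_{a'rm}s_3^{a'}E_{rm}$ and set $s_3=0$. Only $a'=a$ survives. Evaluating the right side with (\ref{lower2}) and the left with (\ref{lower1}) and (\ref{connection}) gives (\ref{Carm}).

\section{Properties of the Wilson line\label{app:wilson}}

Along geodesics $\pi$ is constant and
\be\label{flow}
\frac d{d\tau}=\omega Z\partial_Z+Z^2(\pi\cdot\partial_x-\pi^2\partial_\omega).
\ee

\paragraph{Derivation of (\ref{block}).}
The field $A$ is manifestly covariant under Poincar\'e and scale transformations, so it is enough to examine a special conformal transformation at $x=0$. The corresponding bulk isometry acts there as
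\be
\delta_{\rm iso}A(\dot x)=-Z^2\,b\cdot\partial A-2Z\dot Z\,b\cdot A' ,
\ee
where a prime again denotes $\partial/\partial\xi$. The CFT variation (\ref{deltaj}), with $f=\cJ_{h-1}(Z^2p^2)$, is
\be
\delta_bA(\dot x)=-Z^2\,b\cdot\partial A+\frac{Z^d}h\,\dot x\cdot\partial\,\cJ_h(Z^2\Box)\,b\cdot j'(x;\dot x).
\ee
Since $\partial_Z(Z^{2h}\cJ_h)=2hZ^{2h-1}\cJ_{h-1}$, the difference is a total derivative,
\be
\delta_bA-\delta_{\rm iso}A=\frac d{d\tau}\left[\frac{Z^{2h}}h\cJ_h(Z^2\Box)\,b\cdot j'(x;\pi)\right].
\ee
The bracket vanishes on the boundary. So $W_*$ transforms as a product of two scalars of weight zero at $x_2$ and $x_*$, and $\langle W_*j\rangle$ must be proportional to $T$. When the endpoints are separated by a small vector $y$, (\ref{W}) gives $W_*\simeq\kappa\,(y^2)^{d/2-1}j(x;y)$. This fixes the constant.

\paragraph{Derivation of (\ref{gauge}).}
The operator ${\cal N}$ lowers the degree in $\omega$, so ${\cal N}^n[H]_+=0$. Hence (\ref{Lambda}) obeys $Z\partial_Z\Lambda=[H]_++Z^2{\cal N}\Lambda$. By (\ref{flow}) this says that $H-d\Lambda/d\tau$ is independent of $\omega$. The difference between the two sides of (\ref{gauge}) therefore has an expansion
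\be
\sum_{i\geq0}Z^{2h+2i}R_i(x;\pi),
\ee
with $R_i$ homogeneous of degree $n$ in $\pi$.

The integral of this difference over any small complete geodesic vanishes. Indeed $\Lambda$ vanishes at both ends, while (\ref{block}) and the $Z\to0$ limit of (\ref{Hint}) both equal $\kappa T$. Suppose $R_i$ were the first non-zero coefficient. As the endpoint separation $y$ shrinks, the integral would have the non-zero leading term $\frac12B(h+i,h+i)(y^2)^{h+i}R_i(x;2y/y^2)$. So all the $R_i$ vanish.

\section{Determining the operator coefficients\label{app:welldefined}}

Write $\sum_la_l\phi_l=Z^{\Delta+2h}\cA[\Psi(Z^2s_1,Z^2s_2,Z^2s_3)]$, and let $|s|=\max|s_i|$. In (\ref{tower}) each Pochhammer symbol has modulus at least $i!/C^i$, where $i$ is its index and $C$ is independent of $l$. It follows that $|F_l|\leq C^{l+1}|s|^l/(l!)^2$, for a new $C$. Also $|\cJ_{\nu_l}(s_3)|\leq e^{|s|^{1/2}}$. So for $|a_l|\leq C^{l+1}$ the function $\Psi$ is entire, with
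\be\label{order}
|\Psi|\leq C'\exp\big(C'|s|^{1/2}\big).
\ee
The same bound holds for its Taylor series taken with absolute values, so correlators can be computed term by term deep in the tube.

By factorization, the momentum-space correlator of $\phi^{(1)}$ is $\Psi$ times a polynomial times the spectral measures of $j$ and $\cO$. These are supported on $s_1,s_2\geq0$, and
\be\label{s3}
s_3=s_1+s_2\pm2\sqrt{s_1s_2}\cosh\eta ,
\ee
where $\eta$ is the relative rapidity. The upper sign holds when $\phi$ is at either end of the correlator and the lower sign when it is in the middle.

\subsection{The coefficients (\ref{coeffs}) are sufficient}

The term $Q(\cL)\cS$ involves only polynomials and Bessel functions of $s_1,s_2\geq0$, so it is tempered in every ordering. We need only treat the minimal solution.

Suppose first that $\phi$ is at one end, so that $s_3\geq0$. Then $\cJ_\nu(Z^2s_3)$ and its derivatives are polynomially bounded, and the correlator of $\phi^{(0)}$ is tempered. For $\phi^{(1)}$, the function $\psi=Z^{2h}\Psi$ satisfies
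\be
\partial_Z^2\psi+\frac{2\nu+1}Z\partial_Z\psi+s_3\psi=f\equiv qZ^{2h-2}\cJ_{h-1}(Z^2s_1)\cJ_\nu(Z^2s_2).
\ee
Let ${\cal E}=(|\partial_Z\psi|^2+s_3|\psi|^2)^{1/2}$ and $c=\max(0,-2\nu-1)<1$. The equation implies $\partial_Z(Z^{-c}{\cal E})\leq Z^{-c}|f|$. Integrating from $Z=0$ bounds $\partial_Z\psi$, and hence $\psi$, by a polynomial in $s_1,s_2$. So this correlator is tempered as well.

Now suppose $\phi$ is in the middle. We use (\ref{main}) and an elementary fact. If ${\rm Im}\,v$ is timelike, then $v^2\notin(-\infty,0]$ and $|v^2+c|\geq|({\rm Im}\,v)^2|$ for all $c\geq0$. (Factor $v^2+c$ in the rest frame of ${\rm Im}\,v$.) This controls the powers of $\sigma_2$, $\sigma_3$, $x_{23}^2$ and $z^2+x_{13}^2$, and with them $\Lambda$.

To control $\chi$ we map the boundary to de Sitter space, as in the study of its tube domains \cite{BM}. Define the $(d+1)$-vector $w(a)=(2Za,\,Z^2-a^2)/(Z^2+a^2)$. Then
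\be
\big(w(a)-w(b)\big)^2=\frac{4Z^2(a-b)^2}{(Z^2+a^2)(Z^2+b^2)} .
\ee
Taking $b=\bar a$ shows that ${\rm Im}\,w(a)$ is timelike whenever ${\rm Im}\,a$ is. The two have the same orientation, by continuity from small imaginary $a$. With $\phi$ in the middle, ${\rm Im}\,x_{12}$ and ${\rm Im}\,x_{13}$ have opposite orientations. So $4\chi=(w(x_{12})-w(x_{13}))^2$ avoids $(-\infty,0]$. Away from this cut (\ref{gh}) is holomorphic and $|g_h|\leq(1+|\chi|)^{h-1}/(hB(h,h))$. Thus (\ref{main}) is holomorphic and power bounded in the whole tube.

\subsection{The coefficients (\ref{coeffs}) are necessary}

Subtract the minimal solution from any well-defined field. The difference is a sum $\sum b_l\phi_l$ whose own correlators are tempered. Let $\Psi$ be its symbol and set $Z=1$.

Contract the free indices of the external current with the momentum of $\cOb$. The polarization sum is then a non-zero constant times $(s_2\sinh^2\eta)^n$. Choose smooth functions $\varphi(s_1,s_2)$ and $\vartheta$ supported in fixed compact sets, with $s_1,s_2>0$ on the support of $\varphi$, and consider
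\be
u(t)=\int ds_1ds_2ds_3\;\varphi(s_1,s_2)\,\vartheta(s_3-t)\,\Psi(s_1,s_2,s_3).
\ee
For large real $|t|$, this is the value of a Wightman function on a test function. By (\ref{s3}) we use an end ordering for $t>0$ and a middle ordering for $t<0$. The test function confines the momentum of $j$ to a compact set and equals $\varphi\vartheta$ divided by the spectral, polarization and phase-space densities. Those densities are smooth, non-vanishing and power-like in $|s_3|$ on the support. So the Schwartz norms of the test function grow as powers of $|t|$.

Temperedness therefore gives $u(t)=O(|t|^M)$ in both real directions, with $M$ an integer independent of $\varphi$ and $\vartheta$. By (\ref{order}), $u$ is entire of order at most $\frac12$. The Phragm\'en--Lindel\"of theorem in the upper and lower half planes shows that it is a polynomial of degree at most $M$. Hence $\partial_3^{M+1}\Psi$ vanishes on an open set, and so everywhere. In particular $\Psi(0,0,s_3)$ is a polynomial.

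The function $\Psi(0,0,s_3)$ determines all the $b_l$, because $F_l(0,0,s_3)$ is a non-zero multiple of $s_3^l$. At $s_1=s_2=0$ the symbol of $\cL^i\cS$ is a polynomial in $s_3$ of degree exactly $i$. So there is a polynomial $Q$ for which $Q(\cL)\cS$ has the same $\Psi(0,0,s_3)$, and therefore $b_l=Q(\mu_l)$.

For a chiral current in $d=2$ one drops the $s_1$ integral and confines the momentum of $\cOb$ to a compact set instead. The momentum of $j$ along its null ray sweeps out both signs of large $s_3$, and the rest of the argument is the same.

\section{The dressing singularity\label{app:sing}}

Let $x=x_{13}\to0$ in Euclidean signature, with $Z$ and $y=x_{12}\neq0$ fixed. The first term in (\ref{main}) stays smooth. The coefficient of $\omega^i$ in $H(z,x)$ is homogeneous in $(z,x)$ of degree $-(d-2+i)$. Each factor of ${\cal N}$ uses at least one power of $\omega$ and supplies at most one $x$ derivative. So the most singular part of $\Lambda$ comes from the $\omega^n$ term in $H$, acted on by $(-\pi\cdot\partial_x)^{n-1}$. In it we may replace $Z^2-z^2$ by $Z^2$ and extend the integral to infinity. This gives
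\be
\Lambda\simeq-B(h,h)\,\frac{Z^{2n-2}}{(n-1)!}\,(\pi\cdot\partial_x)^{n-1}U,\qquad U=\frac{(e\cdot x)^n}{|x|^{2h}},
\ee
which proves (\ref{sing}). The same estimate applies to derivatives of $\Lambda$. Each $x$ derivative raises the order of the singularity by one, and $Z$ derivatives do not raise it.

By (\ref{gauge}) and (\ref{flow}), the leading singularity of $\langle\cS\,\cOb j\rangle$ is then a non-zero multiple of $Z^{\Delta+2n}\sigma_2^{-\Delta-n}(y\cdot\partial_x)^nU$. Now act with $\cL$, in which $\Box=(\partial_x+\partial_y)^2$. The Bessel equation for $A$ trades $\partial_x^2$ for $Z$ derivatives, so only the cross term $2Z^2\partial_x\cdot\partial_y$ increases the singularity. Since $U$ is harmonic, $\partial_y$ contributes only when it acts on $\sigma_2$. The leading singularity of $\langle\cL^i\cS\,\cOb j\rangle$ is therefore a non-zero multiple of
\be
Z^{\Delta+2n+2i}\,\sigma_2^{-\Delta-n-i}\,(y\cdot\partial_x)^{n+i}U .
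\ee
This does not vanish identically and is of order $|x|^{-(2h+i)}$, as claimed in section \ref{sec:nonmin}.

\end{document}
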